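\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{subsec}[thm]{}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mysubsection}[1]
{\begin{subsec}\begin{upshape}\textbf{#1.}}
{\end{upshape}\end{subsec}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathcal R}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\var}{\varepsilon}
\newcommand{\rt}{\varnothing}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Ext}{\operatorname{Ext}}
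\newcommand{\lra}[1]{\langle #1\rangle}

\begin{document}

\title[Realization and classification are not Borel]
{Realization and classification of homotopy types are not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P15, 55Q35; secondary: 03E15, 55S30, 55S35, 55P62}
\keywords{$\Pi$-algebra, realization problem, obstruction theory, higher
homotopy operations, Massey products, complete analytic set}

\begin{abstract}
The known obstruction theories for realizing a $\Pi$-algebra, and for
distinguishing between its realizations, involve an infinite sequence of
choices. We show that no Borel criterion can replace the search through these
choices, even for simply connected objects of finite type. More precisely, for
such objects each of the following conditions is complete analytic:
\begin{enumerate}
\item a given $\Pi$-algebra is realized by the homotopy groups of a space
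(Whitehead's problem);
\item two given spaces are homotopy equivalent, either integrally or
rationally;
\item a given graded ring is the integral cohomology ring of a space
(Steenrod's problem).
\end{enumerate}
In each case there are instances which can be solved in every finite range of
degrees, and whose unsolvability appears only after an arbitrarily large
countable ordinal number of steps.
\end{abstract}
\maketitle

\section*{Introduction}

Algebraic topology attaches to a space $X$ its cohomology ring, and its
homotopy groups with their primary operations, which form the
\emph{$\Pi$-algebra} $\pis X$. Three questions about these invariants are
almost as old as the invariants themselves. Which systems of homotopy groups
and operations come from spaces (cf.\ \cite{Wh})? Which graded rings do
\cite{St}? And what further data decide whether two spaces are homotopy
equivalent? In this paper we determine the descriptive complexity of all three
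questions for simply connected objects of finite type. In each case it is the
largest that the form of the question allows.

\begin{mysubsection}{Obstructions and choices}
Closed answers to the realization questions are known for special classes, such
as $\Pi$-algebras concentrated in two degrees \cite{BF} and polynomial rings
\cite{AG}. For a general $\Pi$-algebra $\Lambda$ one has existence and
difference obstructions, either in Andr\'e-Quillen cohomology
\cite{DKS,BDG,Bl2} or in the form of higher homotopy operations \cite{Bl1}.
Blanc, Johnson, and Turner \cite{BJT} made both kinds explicit and related them
to each other. In either version, an obstruction depends on what was chosen at
the earlier stages. The resulting criterion therefore says that $\Lambda$ is
realizable if and only if \emph{there exists an infinite sequence of choices}
along which all obstructions vanish.

One would like a criterion without this quantifier, and in finite type there is
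reason to hope for one. Each truncation of $\Lambda$ is then described by
finite data. If the groups are finite, the quantifier can be removed by
compactness. For simply connected finite complexes, homotopy equivalence is
even decidable by an algorithm \cite{NW}.

To make the question precise, call a condition \emph{Borel} if it can be
assembled from conditions on single truncations by iterated countable
conjunctions and disjunctions. Nothing need be computable here: we may assume
known all homotopy groups of spheres, and the complete solution of every
truncated problem. The simultaneous vanishing of a countable, possibly
transfinite, sequence of Borel obstructions is again a Borel condition. A
condition is \emph{analytic} if it is obtained from a Borel condition by one
existential quantifier over infinite sequences. It is \emph{complete analytic}
if, in addition, every analytic subset of $\N^{\N}$ is its preimage under a
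continuous map. Complete analytic conditions are not Borel
(see \cite[\S\S 14, 26, 27]{K}).
\end{mysubsection}

\begin{mysubsection}{Main results}
The Polish spaces of objects in the following statements are defined in
\S\ref{stowers}.

\begin{thma}
Realizability of simply connected $\Pi$-algebras of finite type is complete
analytic.
\end{thma}
\noindent [See Theorem \ref{tpi}].

\begin{thmb}
Homotopy equivalence of simply connected spaces of finite type is complete
analytic, as a set of pairs. This is so already for pairs of spaces which have
the same $n$-type for all $n$, the same localization at each prime, and one
fixed $\Pi$-algebra. Homotopy equivalence of simply connected rational spaces
of finite type is also complete analytic.
\end{thmb}
\noindent [See Theorems \ref{tdiff} and \ref{trat}].

\begin{thmc}
For simply connected graded rings of finite type, being the integral cohomology
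ring of a space is complete analytic.
\end{thmc}
\noindent [See Theorem \ref{tring}].

The partial solutions to any of these problems form a tree. One can discard the
partial solutions which do not extend one step, and repeat this transfinitely.
If there is no solution, nothing is left after some countable ordinal number of
steps, which we call the \emph{length} of the instance.

\begin{cord}
For each of these problems and each countable ordinal $\alpha$, there is an
unsolvable instance of length greater than $\alpha$, all of whose truncations
are solvable.
\end{cord}
\noindent [See Proposition \ref{preduce}].

By contrast, for the integral problems of Theorems A and B the length is less
than $\omega\cdot2$ whenever the rational homotopy is finite dimensional
(Proposition \ref{pupper}).

The proofs of Theorems A and C share one mechanism. A realization determines
integers which the primary structure does not record, namely the values of
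certain third-order Whitehead or Massey products. Torsion in the primary
structure imposes congruences on these integers, and a Steenrod operation
forces one of them to be non-zero. We arrange for the congruences to be
solvable exactly when a given tree has an infinite branch. In Theorem B the
integers are instead the coefficients of a homotopy equivalence.
\end{mysubsection}

\begin{mysubsection}{Related work}
Spaces of finite type which have the same $n$-type for all $n$, but are not
equivalent, were found by Gray \cite{G} and classified by Wilkerson \cite{Wi}
in terms of $\lim^{1}$. Bergfalk, Lupini, and Panagiotopoulos \cite{BLP} have
studied the descriptive set theory of homotopy classes of maps. They show that
homotopy of maps from a locally compact Polish space to a polyhedral $H$-group
\emph{is} a Borel relation. The model for our statements is the theorem of
Foreman, Rudolph, and Weiss \cite{FRW} that conjugacy of ergodic
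transformations is complete analytic.

For countable complexes, with no finite type assumption, the first assertion of
Theorem B follows by applying $K(-,2)$ to the theorem of Downey and Montalb\'an
\cite{DM} on torsion-free abelian groups. The point here is that all the groups
are finitely generated, and that the $\Pi$-algebra is fixed. We borrow from
abelian group theory the idea of coding a tree by divisibility conditions at
many primes (cf.\ \cite{Hj,DM,R}). Our theorems do not concern finite
complexes, and we do not locate homotopy equivalence in the hierarchy of
equivalence relations under Borel reducibility.
\end{mysubsection}

\begin{mysubsection}{Notation and conventions}
Spaces are pointed, and are replaced by CW approximations when necessary.
Cohomology is integral unless coefficients are shown. We write $\tau_{n}$ for
the $n$-th Postnikov section of a space, and also for the quotient of a
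$\Pi$-algebra or graded ring by its elements of degree $>n$. The Hurewicz map
of the loop space is denoted by $h:\pi_{n+1}X\to H_{n}(\Omega X)$. Up to sign,
it takes Whitehead products to graded commutators.
\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{ctrees} sets up the parameter spaces and the combinatorics common
to all the proofs. Section \ref{crings} constructs $\Pi$-algebras from graded
rings and exhibits a forced higher Whitehead product. Theorem A is proved in
Section \ref{cexist}, and the integral part of Theorem B in Section
\ref{cdiff}. Section \ref{cmassey} exhibits a forced Massey product, which is
used in Section \ref{csteen} to prove Theorem C. Section \ref{crat} treats
rational homotopy types.
\end{mysubsection}

\section{Towers and trees}\label{ctrees}

We first make our problems into subsets of Polish spaces, and then describe the
complete analytic set which will be reduced to each of them.

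\begin{mysubsection}{Spaces of towers}\label{stowers}
We consider four kinds of objects:
\begin{enumerate}
\item simply connected spaces with finitely generated homotopy groups;
\item simply connected rational spaces with finite dimensional homotopy groups;
\item $\Pi$-algebras $\Lambda$ with $\Lambda_{1}=0$ and each $\Lambda_{n}$
finitely generated;
\item graded-commutative rings $H$ with $H^{0}=\Z$, $H^{1}=0$, $H^{2}$ free,
and each $H^{n}$ finitely generated.
\end{enumerate}
For each kind there are only countably many $n$-truncated objects up to
isomorphism, and countably many morphisms between any two of them. (For spaces
we work in the homotopy category.) In cases (a) and (b) this follows by
induction on the Postnikov tower. In case (c), each such object is a quotient
of the finitely generated abelian group $\tau_{n}\pis W$, for some finite wedge
$W$ of simply connected spheres. Case (d) is clear.

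Fix a representative of each isomorphism class. A \emph{tower} is a sequence
$A_{1}\leftarrow A_{2}\leftarrow\dotsb$ of representatives and morphisms, where
$A_{n}$ is $n$-truncated and $\tau_{n}A_{n+1}\to A_{n}$ is an isomorphism. The
towers form a closed subset of a countable product of countable discrete sets,
and thus a Polish space. A tower stands for its (homotopy) limit, and every
object arises in this way.

Each family of objects constructed below is indexed by subsets $S$ of a
countable set. It is the limit of increasingly connected finite stages, each of
which depends only on a finite part of $S$. Identifying their truncations with
our representatives once and for all, we obtain a continuous map to the space
of towers.
\end{mysubsection}

\begin{mysubsection}{Obstruction trees}
An \emph{instance} of one of our problems is a $\Pi$-algebra $\Lambda$, a ring
$H$, or a pair of spaces $(X,Y)$. A \emph{solution} is a realization by a space
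of kind (a) in the first two cases, and an equivalence $X\to Y$ in the third.

The \emph{obstruction tree} $\R$ of the instance has the following nodes at
level $n\geq1$. In the first two cases they are the equivalence classes of
$n$-types $Z$ of kind (a), equipped with an isomorphism
$\pis Z\cong\tau_{n}\Lambda$ or $\tau_{n}H^{\ast}Z\cong\tau_{n}H$. In the third
they are the homotopy classes of equivalences $\tau_{n}X\to\tau_{n}Y$.
Predecessors are given by truncation. Passing to homotopy limits, we see that
an instance is solvable if and only if $\R$ has an infinite branch.

Put $\R^{0}=\R$. Let $\R^{\alpha+1}$ consist of the nodes of $\R^{\alpha}$
which have an immediate successor in $\R^{\alpha}$, and take intersections at
limit ordinals. Since $\R$ is countable, an unsolvable instance has
$\R^{\alpha}$ empty for some countable $\alpha$. The least such $\alpha$ is its
\emph{length}.
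\end{mysubsection}

\begin{prop}\label{pupper}
The solvable instances form an analytic set. For each countable $\alpha$, the
unsolvable instances of length $\leq\alpha$ form a Borel set. An unsolvable
instance $\Lambda$ or $(X,Y)$ in which only finitely many homotopy groups are
infinite has length $<\omega\cdot2$.
\end{prop}

\begin{proof}
The first $n$ levels of $\R$ depend only on the first $n$ terms of the towers.
Thus $\R$ may be viewed as a tree on a fixed countable set, depending
continuously on the instance. This gives the first claim. The second follows
because, by induction on $\alpha$, membership of a given node in $\R^{\alpha}$
is a Borel condition.

The successors of a node $Z$ at level $n$ are determined by $k$-invariants in
$H^{n+2}(Z;\Lambda_{n+1})$. The successors of an equivalence are parametrized
by a subquotient of $H^{n+1}(\tau_{n+1}X;\pi_{n+1}Y)$. So under the last
hypothesis $\R$ is finitely branching from some level $n_{0}$ on. If it has no
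infinite branch, K\"onig's Lemma shows that $\R^{\omega}$ lies below level
$n_{0}$, and $\R^{\omega+n_{0}}$ is empty.
\end{proof}

\begin{mysubsection}{Monotone trees}
Let $\T$ be the set of finite sequences of natural numbers, which we call
\emph{nodes}. The \emph{parent} $s^{-}$ of a non-empty node $s$ is obtained by
deleting its last entry, and $s$ is a \emph{child} of $s^{-}$. We adjoin a
symbol $\ast$ to serve as the parent of the empty node $\rt$.

A \emph{tree} is a subset $S\subseteq\T$ which contains $\rt$ and is closed
under initial segments. It is \emph{ill-founded} if it has an infinite branch.
The ill-founded trees form a complete analytic subset of $2^{\T}$
\cite[27.1]{K}. For nodes of equal length, write $s\leq t$ if this holds in
each entry. Call $S$ \emph{monotone} if $s\in S$ and $s\leq t$ imply $t\in S$.
The monotone trees form a closed subset of $2^{\T}$.
\end{mysubsection}

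\begin{prop}\label{preduce}
Suppose that an instance $I_{S}$ of one of our problems is assigned
continuously to each monotone tree $S$, and that $I_{S}$ is solvable if and
only if $S$ is ill-founded. Then the problem is complete analytic, every
truncation of every $I_{S}$ is solvable, and the lengths of the unsolvable
$I_{S}$ are unbounded in $\omega_{1}$.
\end{prop}

\begin{proof}
For a tree $T$, let $T'$ consist of the nodes $t$ such that $s\leq t$ for some
$s\in T$. This is a monotone tree containing $T$, and it depends continuously
on $T$. If $T'$ has an infinite branch, the nodes of $T$ bounded by that branch
form an infinite, finitely branching tree, so $T$ is ill-founded. Hence the
ill-founded monotone trees form a complete analytic set. With Proposition
\ref{pupper}, this gives the first and last assertions.

Adjoining to $S$ all nodes with first entry $\geq k$ produces ill-founded
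monotone trees, which converge to $S$ as $k\to\infty$. So every truncation of
$I_{S}$ is a truncation of a solvable instance.
\end{proof}

\begin{lemma}\label{lcong}
Let $(p_{s})_{s\in\T}$ be distinct primes, let $q_{s}$ be a power of $p_{s}$,
and let $S$ be a monotone tree.
\begin{enumerate}
\item If $S$ is ill-founded, there are integers $a_{s}$
$(s\in\T\cup\{\ast\})$ with
\begin{equation}\label{eqcong}
a_{\ast}=1,\qquad a_{s}=0\ \text{ for } s\in\T\setminus S,\qquad
a_{s}\equiv a_{s^{-}}\bmod q_{s}\ \text{ for } s\in\T.
\end{equation}
\item Let $(c_{s})_{s\in S}$ be rational numbers with $c_{\rt}\neq0$. Suppose
that whenever $r$ is a child of $s\in S$ and $c_{s}$ is a $p_{r}$-adic unit, we
have $r\in S$ and $c_{r}\neq0$. Then $S$ is ill-founded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S^{\infty}$ be the set of nodes lying on infinite branches of $S$. By
monotonicity, all but finitely many children of a node of $S^{\infty}$ lie in
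$S^{\infty}$. Set $a_{s}=0$ for nodes outside $S^{\infty}$. For
$s\in S^{\infty}$, define $a_{s}$ by induction on the length of $s$. Use the
Chinese Remainder Theorem to make it congruent to $a_{s^{-}}$ modulo $q_{s}$,
and divisible by $q_{r}$ for the finitely many children $r\notin S^{\infty}$.

(b) If $c_{s}\neq0$, then $c_{s}$ is a $p_{r}$-adic unit for some child $r$ of
$s$. So we can continue indefinitely, starting from $\rt$.
\end{proof}

\section{\texorpdfstring{$\Pi$}{Pi}-algebras and graded rings}\label{crings}

To prescribe all primary operations at once, we take them from the
multiplication in a ring. We also need one $\Pi$-algebra which forces a higher
Whitehead product to be non-zero.

\begin{mysubsection}{The space of a graded ring}
Let $R$ be a non-negatively graded associative ring with $R_{0}=\Z$, viewed as
a chain algebra with zero differential. The Dold-Kan correspondence yields a
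functorial simplicial ring $\Gamma R$, with $\pis\Gamma R\cong R$ as graded
rings (see \cite[\S 2]{SS}). The component of $1$ is a reduced simplicial
monoid $GR$ under multiplication. We write $BR$ for its classifying space, and
set $\Pi(R):=\pis BR$. Thus $\Omega BR\simeq|GR|$, and $\Pi(R)_{n+1}=R_{n}$ for
$n\geq1$.

The ring homomorphism $\Z[GR]\to\Gamma R$ induces a ring homomorphism
$H_{\ast}(\Omega BR)\to R$, which is left inverse to $h$ in positive degrees.
It follows that a primary operation $\theta\in\pis(\bigvee_{i}S^{n_{i}+1})$
acts on $\Pi(R)$ by evaluation in $R$ of the non-commutative polynomial
\[
h(\theta)\in H_{\ast}(\Omega\textstyle\bigvee_{i}S^{n_{i}+1})
=\Z\lra{X_{1},X_{2},\dotsc}.
\]
In particular, Whitehead products in $\Pi(R)$ are graded commutators, up to
sign.
\end{mysubsection}

\begin{mysubsection}{The complex $K$}
Let $K=S^{6}\cup_{[\iota,\iota]}e^{12}$ be the second stage of the James
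construction on $S^{6}$, and let $\psi\in\pi_{17}K$ be the attaching map of the
third stage. In the cohomology of the latter, the generators
$\gamma_{i}$ of degree $6i$ satisfy $\gamma_{1}^{2}=2\gamma_{2}$ and
$\gamma_{1}\gamma_{2}=3\gamma_{3}$. Since $H^{\ast}(K;\Q)=\Q[U]/(U^{3})$, the
group $\pi_{n}K$ is finite for $n\neq6,17$.
\end{mysubsection}

\begin{lemma}\label{lk}
\begin{enumerate}
\item The pinch map $\nu:K\to K\vee S^{12}$ satisfies
$\nu_{\ast}\psi=\psi\pm3[\iota,\iota_{12}]$.
\item The product $S^{5}\times\Omega S^{17}\to\Omega K$ of the adjoint of
$\iota$ and of $\Omega\psi$ is a $5$-local equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\pi_{17}S^{12}=0$, we have
$\nu_{\ast}\psi=\psi+k[\iota,\iota_{12}]$ for some $k\in\Z$. In the mapping
cone of $\nu_{\ast}\psi$, the product of $\gamma_{1}$ with the class of
$S^{12}$ is $\pm k$ times the top class. This product pulls back to
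$\gamma_{1}\gamma_{2}=3\gamma_{3}$ in the mapping cone of $\psi$.

(b) Over $\F_{5}$, the Adams-Hilton model \cite{AH} of $K$ is the cobar
construction on the dual of $\F_{5}[U]/(U^{3})$. So $H_{\ast}(\Omega K;\F_{5})$
is the tensor product of an exterior algebra on $h(\iota)$ and a polynomial
algebra on a class of degree $16$. The commutator of $h(\iota)$ and
$h(\iota_{12})$ is non-zero in $H_{\ast}(\Omega(K\vee S^{12});\F_{5})$, so (a)
shows that $h(\psi)\neq0$ modulo $5$. Hence our map is an isomorphism in mod
$5$ homology.
\end{proof}

The next result rests on the classical fact that a polynomial algebra on a
generator of degree $6$ is not a mod $5$ cohomology ring (cf.\ \cite{St}).

\begin{prop}\label{pforce}
Let $X$ be a simply connected space of finite type, and let
$\theta\mapsto\theta_{X}$ be an isomorphism of $\Pi$-algebras
$\tau_{40}\pis K\cong\tau_{40}\pis X$. Then $\iota_{X}$ extends to a map
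$g:K\to X$, and any such $g$ induces a $5$-local isomorphism on $\pi_{17}$.
\end{prop}

\begin{proof}
The extension exists because $[\iota_{X},\iota_{X}]=0$. As in Lemma
\ref{lk}(b), the classes $\iota_{X}$ and $\psi_{X}$ define a map
$S^{5}\times\Omega S^{17}\to\Omega X$. On homotopy groups it is given by
$(\alpha,\beta)\mapsto\iota_{X}\circ\Sigma\alpha+\psi_{X}\circ\beta$, which
involves only primary operations. So it is a $5$-local isomorphism on $\pi_{i}$
for $i\leq39$.

Thus through degree $38$ the module $H_{\ast}(\Omega X;\Z_{(5)})$ is free on
the monomials $u^{i}v^{k}$ $(i\leq1)$, where $u=h(\iota_{X})$ and
$v=h(\psi_{X})$. We have $u^{2}=0$ for degree reasons, and $uv=vu$ because
$\pi_{22}X$ is finite. Consider the multiplicative spectral sequence \cite{RS}
\[
E_{2}^{s,t}=\Ext^{s,t}_{H_{\ast}(\Omega X;\F_{5})}(\F_{5},\F_{5})
\ \Longrightarrow\ H^{s+t}(X;\F_{5}).
\]
For $t\leq38$ its $E_{2}$-term is the tensor product of a polynomial algebra on
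$U\in E_{2}^{1,5}$ and an exterior algebra on $Y\in E_{2}^{1,16}$. The only
possible differential on these generators takes $Y$ to a multiple of $U^{3}$.

If this differential vanished, we would have $U^{5}\neq0$ in
$H^{30}(X;\F_{5})$. But $U^{5}=P^{3}U=\frac{1}{6}(P^{1})^{3}U$, and $P^{1}U$
lies in $H^{14}(X;\F_{5})=0$. So it does not vanish, and
$H^{\ast}(X;\F_{5})=\F_{5}[U]/(U^{3})$ through degree $30$. Therefore $g$ is a
mod $5$ cohomology isomorphism in this range, and the claim follows from the
Whitehead theorem.
\end{proof}

\section{The existence problem}\label{cexist}

We now attach a $\Pi$-algebra $\Lambda_{S}$ to each monotone tree $S$. Fix
distinct primes $p_{s}$ with $p_{\rt}=5$, and distinct positive multiples
$n_{s}$ of $100$, for $s\in\T$. Call a node \emph{even} or \emph{odd} according
to its length.

\begin{mysubsection}{The base}
Let $Q$ be the graded ring with $\Z$-basis $1,u,b,v$ in degrees $0,5,11,16$,
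where $ub=v$ and all other products of $u,b,v$ are zero. Let $Q^{\flat}$ be the
subring spanned by $1,u,v$. In $\Pi(Q)$ we have $[u,u]=0$ and $[u,b]=\pm v$, so
$u$ extends to a map $f:K\to BQ$. By Lemma \ref{lk}(a), altering $f$ by $b$ on
the top cell changes $f_{\ast}\psi$ by $\pm3v$. We may therefore assume that
\[
f_{\ast}\psi=c\,v\qquad\text{with } 5\nmid c .
\]
The map $f$ factors through $P:=\tau_{40}K$. Since $\pi_{12}K$ is finite,
$f_{\ast}$ takes $\pis P$ into $\Pi(Q^{\flat})$.
\end{mysubsection}

\begin{mysubsection}{The $\Pi$-algebra of a tree}
Let $I_{S}$ be the direct sum of the cyclic groups with the following
generators:
\[
\begin{array}{llll}
x_{s} & (s\in\T) & \text{of degree } n_{s}-1 & \text{and infinite order;}\\
y_{s} & (s\in S) & \text{of degree } n_{s}+10 & \text{and infinite order;}\\
z_{r} & (r\neq\rt) & \text{of degree } n_{r}+n_{r^{-}}+9 &
\text{and order } p_{r};\\
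z_{\rt} & & \text{of degree } n_{\rt}+15 & \text{and order } 5.
\end{array}
\]
Make $R^{\flat}_{S}:=Q^{\flat}\oplus I_{S}$ into a ring by setting
\[
uy_{\rt}=vx_{\rt}=z_{\rt},\qquad x_{t}y_{s}=z_{r},\qquad y_{t}x_{s}=z_{r}.
\]
Here $r\neq\rt$ and $\{s,t\}=\{r,r^{-}\}$, with $s$ even and $t$ odd, and a
formula is omitted if its factor $y$ does not exist. All other products of
generators of positive degree are zero. All triple products of such generators
then vanish, so the ring is associative. Projection onto $Q^{\flat}$ is a ring
homomorphism, and we define
\[
\Lambda_{S}\ :=\ \pis P\times_{\Pi(Q^{\flat})}\Pi(R^{\flat}_{S}).
\]
This is a simply connected $\Pi$-algebra of finite type, depending continuously
on $S$. It has the following properties:
\begin{enumerate}
\item $\tau_{40}\Lambda_{S}=\tau_{40}\pis K$. Above degree $40$, $\Lambda_{S}$
is $I_{S}$ shifted up by one, so it vanishes in degrees not congruent to $0$,
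$10$, $11$, or $16$ modulo $100$.
\item In degree $n_{s}+11$ it is $\Z y_{s}$ if $s\in S$, and zero otherwise.
\item $[\psi,x_{\rt}]=\pm c\,z_{\rt}$, and $[y_{s},x_{r}]=\pm z_{r}$ for each
child $r$ of a node $s\in S$.
\end{enumerate}
\end{mysubsection}

\begin{thm}\label{tpi}
The $\Pi$-algebra $\Lambda_{S}$ is realizable if and only if $S$ is
ill-founded. Hence realizability is complete analytic.
\end{thm}

\begin{proof}
\textbf{Step I.} Suppose that $S$ is ill-founded, and choose integers $a_{s}$
satisfying \eqref{eqcong} with $q_{s}=p_{s}$. Extend the products of $Q$ and of
$R^{\flat}_{S}$ to $R:=Q\oplus I_{S}$ by
\[
bx_{s}=a_{s}y_{s}\quad(s\in S\text{ even}),\qquad
x_{t}b=a_{t}y_{t}\quad(t\in S\text{ odd}).
\]
All other products of $b$ with generators of $I_{S}$ are zero.

A product of three generators of positive degree can be non-zero, in either
bracketing, only if it is $u\,b\,x_{\rt}$, or is $x_{t}\,b\,x_{s}$ with
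$\{s,t\}=\{r,r^{-}\}$ as above. In the first case the two bracketings give
$z_{\rt}$ and $a_{\rt}z_{\rt}$. In the second they give $a_{t}z_{r}$ and
$a_{s}z_{r}$. So $R$ is associative by \eqref{eqcong}.

Let $X$ be the homotopy pullback of $P\to BQ\leftarrow BR$. Since
$\Pi(R)\to\Pi(Q)$ is onto, $\pis X=\pis P\times_{\Pi(Q)}\Pi(R)$ as a
$\Pi$-algebra. The image of $\pis P$ lies in $\Pi(Q^{\flat})$, whose preimage
in $\Pi(R)$ is $\Pi(R^{\flat}_{S})$. Thus $\pis X\cong\Lambda_{S}$.

\medskip\noindent
\textbf{Step II.} Conversely, suppose that $\pis X\cong\Lambda_{S}$, and choose
$g:K\to X$ as in Proposition \ref{pforce}. For $s\in\T$ let
\[
A_{s}:=(K\vee S^{n_{s}})\cup e^{n_{s}+6}
\]
be the complex obtained from $K\times S^{n_{s}}$ by removing its top cell, and
let $\omega_{s}\in\pi_{n_{s}+11}A_{s}$ be the attaching map of that cell. By
(a) we have $\pi_{n_{s}+5}X=0$, so $g\vee x_{s}$ extends to a map
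$f_{s}:A_{s}\to X$. By (b), $(f_{s})_{\ast}\omega_{s}=c_{s}y_{s}$ for some
integer $c_{s}$ if $s\in S$. If $s\notin S$ this class is zero, and we put
$c_{s}=0$. In either case, $f_{s}$ extends to $K\times S^{n_{s}}$ when
$c_{s}=0$.

If $c_{\rt}$ were zero, we would therefore have $[g_{\ast}\theta,x_{\rt}]=0$
for all $\theta\in\pis K$. By Proposition \ref{pforce} we can choose $\theta$
with $g_{\ast}\theta=k\psi$ and $5\nmid k$. This contradicts (c), so
$c_{\rt}\neq0$.

Now let $r$ be a child of $s\in S$, and suppose that $c_{r}=0$. Then $f_{s}$
and an extension of $f_{r}$ define a map
\[
A_{s}\cup_{K}(K\times S^{n_{r}})\longrightarrow X .
\]
The product $A_{s}\times S^{n_{r}}$ is obtained from the source by attaching
two cells, of dimensions $n_{s}+n_{r}$ and $n_{s}+n_{r}+6$. By (a) there is no
obstruction to extending over either of them. The existence of the extension
implies that
\[
0=[(f_{s})_{\ast}\omega_{s},x_{r}]=c_{s}[y_{s},x_{r}]=\pm c_{s}z_{r},
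\]
so $p_{r}$ divides $c_{s}$. Hence if $p_{r}\nmid c_{s}$, then $c_{r}\neq0$, and
in particular $r\in S$. By Lemma \ref{lcong}(b), $S$ is ill-founded. The last
assertion now follows from Proposition \ref{preduce}.
\end{proof}

\section{The difference problem}\label{cdiff}

Here the tree is placed in the $k$-invariants, where the primary operations do
not see it.

\begin{mysubsection}{Two Postnikov systems}
Enumerate $\T$ so that parents precede their children. Form a list of
generators of odd degree which begins with $t_{1},t_{2},x_{\ast}$, of degrees
$3,5,9$, and continues with $x_{s},y_{s},w_{s}$ for each node $s$ in turn. We
require that $|y_{s}|=|x_{s}|+8$, and that each of $|x_{s}|$ and $|w_{s}|$
exceed the sum of all earlier degrees.

Let $E$ be the exterior algebra over $\Z$ on this list, and put $t=t_{1}t_{2}$.
In degree $|y_{s}|$, $E$ has basis $y_{s},\,tx_{s}$. In the degree of any other
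generator it is spanned by that generator. Let $B$ be the product of the spaces
$K(\Z,|g|)$ over all generators $g$, so that $E\otimes\Q=H^{\ast}(B;\Q)$.

Given a monotone tree $S$, let $\chi$ be its characteristic function. For
$\var\in\{0,1\}$ set
\[
\kappa^{\var}_{\rt}=w_{\rt}\,(\var\,t\,x_{\ast}x_{\rt}-x_{\ast}y_{\rt}),\qquad
\kappa^{\var}_{r}=w_{r}\,(y_{s}x_{r}-\chi(r)\,x_{s}y_{r})
\]
for $r\neq\rt$ and $s=r^{-}$. Let $d_{r}$ be the degree of $\kappa^{\var}_{r}$,
and fix distinct primes $p_{r}>d_{r}$. We define $X^{\var}_{S}$ to be the
homotopy fiber of
\[
(\kappa^{\var}_{r})_{r\in\T}\ :\ B\longrightarrow
\prod_{r\in\T}K(\Z/p_{r},d_{r}).
\]
It is simply connected and of finite type, and depends continuously on $S$.
\end{mysubsection}

\begin{lemma}\label{ltriv}
There is an isomorphism of $\Pi$-algebras
$\pis X^{\var}_{S}\cong\pis(F\times B)$, where
$F=\prod_{r}K(\Z/p_{r},d_{r}-1)$.
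\end{lemma}

\begin{proof}
Choose a wedge of spheres $W_{0}$ and a map $W_{0}\to B$ which is onto in
homotopy. Choose a map from another wedge of spheres to $W_{0}$, whose image in
homotopy is the kernel, and let $C$ be its mapping cone. Then $W_{0}\to B$
extends to $C$. The map $\pis W_{0}\to\pis C$ factors through $\pis B$, and so
provides a $\Pi$-algebra section of $\pis C\to\pis B$.

Since $C$ has category at most $2$, all threefold cup products of classes of
positive degree vanish in it. Hence $C\to B$ lifts to $X^{\var}_{S}$. The
principal action now gives a map $F\times C\to X^{\var}_{S}$. The composite
$\pis F\times\pis B\to\pis(F\times C)\to\pis X^{\var}_{S}$ is a map of
$\Pi$-algebras, and is bijective by the long exact sequence of the fibration.
\end{proof}

\begin{thm}\label{tdiff}
The spaces $X^{0}_{S}$ and $X^{1}_{S}$ are homotopy equivalent if and only if
$S$ is ill-founded. For every $S$ they have the same $n$-type for all $n$ and
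the same localization at each prime, and their $\Pi$-algebra does not depend on
$S$ or $\var$.
\end{thm}

\begin{proof}
Suppose that $S$ is ill-founded, and choose $(a_{s})$ as in \eqref{eqcong} with
$q_{s}=p_{s}$. Let $\varphi$ be the self-equivalence of $B$ with
$\varphi^{\ast}y_{s}=y_{s}+a_{s}tx_{s}$ which fixes the other generators. Then
\begin{align*}
\varphi^{\ast}\kappa^{1}_{\rt}&=\kappa^{0}_{\rt}
+(1-a_{\rt})\,w_{\rt}\,t\,x_{\ast}x_{\rt},\\
\varphi^{\ast}\kappa^{1}_{r}&=\kappa^{0}_{r}
+(a_{s}-\chi(r)a_{r})\,w_{r}\,t\,x_{s}x_{r}\qquad(r\neq\rt,\ s=r^{-}).
\end{align*}
The last terms vanish modulo $p_{\rt}$ and $p_{r}$, respectively. So $\varphi$
is covered by an equivalence $X^{0}_{S}\to X^{1}_{S}$.

Conversely, let $\phi:X^{0}_{S}\to X^{1}_{S}$ be an equivalence. Both spaces
have rational cohomology $E\otimes\Q$. For degree reasons, $\phi^{\ast}$
multiplies each generator other than the $y_{s}$ by a non-zero rational number,
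and
\[
\phi^{\ast}y_{s}=\lambda_{s}y_{s}+c_{s}\,t\,x_{s}
\qquad(\lambda_{s},c_{s}\in\Q).
\]
Fix a node $r$, with parent $s$, and put $p=p_{r}$. At $p$, the map
$X^{\var}_{S}\to B$ is the principal fibration with the single $k$-invariant
$\kappa^{\var}_{r}$. Since $p>d_{r}$, the cohomology of $B$ with coefficients
in $\Z_{(p)}$ or $\F_{p}$ is given by $E$ through degree $d_{r}$. This has two
consequences.

First, $H^{k}(X^{\var}_{S};\Z_{(p)})=E^{k}\otimes\Z_{(p)}$ for $k<d_{r}-1$. So
for the generators occurring in $\kappa^{\var}_{r}$ all the coefficients of
$\phi^{\ast}$ are $p$-integral, and those in rank one degrees are $p$-adic
units. Second, the kernel of
$E^{d_{r}}\otimes\F_{p}\to H^{d_{r}}(X^{\var}_{S};\F_{p})$ is spanned by
$\kappa^{\var}_{r}$. Hence substituting the formulas for $\phi^{\ast}$ into
$\kappa^{1}_{r}$ gives a multiple of $\kappa^{0}_{r}$ modulo $p$.

The monomial $w_{r}tx_{s}x_{r}$ does not occur in $\kappa^{0}_{r}$. For
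$r=\rt$, the vanishing of its coefficient says that $c_{\rt}$ is a $p$-adic
unit. For $r\neq\rt$ it says that $c_{s}$ is congruent modulo $p$ to a unit
multiple of $\chi(r)c_{r}$. So $S$ is ill-founded, by Lemma \ref{lcong}(b).

The statements on $n$-types and $\Pi$-algebras follow from Proposition
\ref{preduce} and Lemma \ref{ltriv}. At a prime other than $p_{\rt}$ the two
fibrations coincide. At $p_{\rt}$ they are related by the substitution
$y_{\rt}\mapsto y_{\rt}+tx_{\rt}$.
\end{proof}

\section{A forced Massey product}\label{cmassey}

For Steenrod's problem we need an analogue of Proposition \ref{pforce}: a ring
in whose every realization a certain Massey product is non-zero.

\begin{mysubsection}{Massey products}\label{smassey}
All classes named in this paragraph have even degree, and we use the same
letters for representing cocycles. If $ab=0=bc$, the values of $\lra{a,b,c}$
are the classes $[nc-an']$, where $\delta n=ab$ and $\delta n'=bc$. They form a
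coset of $aH^{\ast}+H^{\ast}c$, and
$\alpha\lra{a,b,c}\gamma\subseteq\lra{\alpha a,b,c\gamma}$.

If we fix $a$, $b$, and $n$, the same formula defines an operation
$\partial(c):=[nc-an']$ on classes $c$ with $bc=0$, with values in
$H^{\ast}/aH^{\ast}$. Evidently $\partial(cc')=\partial(c)c'$. So if $b$
annihilates both $c$ and $c'$, then
\begin{equation}\label{eqjuggle}
\partial(c)\,c'=\partial(c')\,c\qquad\text{in } H^{\ast}/aH^{\ast}.
\end{equation}
\end{mysubsection}

\begin{lemma}\label{lhirsch}
Let $u,e_{1},e_{2},e_{3},\beta_{1},\beta_{3},\gamma_{1},\gamma_{3}$ be classes
of even degree in $H^{\ast}X$, such that
\begin{equation}\label{eqrel}
ue_{2}=e_{1}e_{2}=e_{3}e_{2}=0,\qquad
\beta_{i}e_{i}=\gamma_{i}u\quad(i=1,3).
\end{equation}
Then $\bar{u}:=[u\cup_{1}u]$ is an integral class reducing to $\Sq^{|u|-1}u$,
and every $\xi\in\lra{e_{1},e_{2},e_{3}}$ satisfies
\[
\beta_{1}\beta_{3}\,\xi\equiv\pm\gamma_{1}\gamma_{3}\,e_{2}\,\bar{u}
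\pmod{uH^{\ast}X}.
\]
\end{lemma}

\begin{proof}
Write $x=e_{2}$, and let $\delta n=ux$. For any cochain $c$ we have
\[
\delta(c\cup_{1}u)=\delta c\cup_{1}u-(-1)^{|c|}(cu-uc).
\]
Thus $u\cup_{1}u$ is a cocycle, and $n':=n-x\cup_{1}u$ satisfies
$\delta n'=xu$. Hirsch's formula \cite{Hi} gives
$(ux)\cup_{1}u=u(x\cup_{1}u)\pm(u\cup_{1}u)x$, whence
\[
nu-un'=\delta(n\cup_{1}u)\mp(u\cup_{1}u)x .
\]
So $\mp\bar{u}e_{2}\in\lra{u,e_{2},u}$. Now $\beta_{1}\xi\beta_{3}$ and
$\mp\gamma_{1}\bar{u}e_{2}\gamma_{3}$ are both values of
$\lra{\beta_{1}e_{1},e_{2},e_{3}\beta_{3}}=\lra{\gamma_{1}u,e_{2},u\gamma_{3}}$,
whose indeterminacy lies in $uH^{\ast}X$.
\end{proof}

\begin{mysubsection}{The universal example}
We take for $K(\Z,n)$ the reduced free abelian group on $(S^{1})^{\wedge n}$,
so that cup products are represented by strictly associative pointed pairings.
Let $V$ be the homotopy fiber of
\[
(ue_{2},\,e_{1}e_{2},\,e_{3}e_{2}):K(\Z,6)\times K(\Z,20)^{3}
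\longrightarrow K(\Z,26)\times K(\Z,40)^{2}.
\]
A point of $V$ consists of $u,e_{1},e_{2},e_{3}$, together with paths
$\ell_{0},\ell_{1},\ell_{3}$ from the three products to the base point. For
$k=1,2,3$, let $r_{k}:V\to V$ replace $e_{k}$ by the base point, and make
constant each path whose product involves $e_{k}$. These are commuting
idempotent maps.

Let $W'$ be the homotopy fiber of
\[
(\beta_{i}e_{i}-\gamma_{i}u)_{i=1,3}:
V\times K(\Z,60)^{2}\times K(\Z,74)^{2}\longrightarrow K(\Z,80)^{2},
\]
where $|\beta_{i}|=60$ and $|\gamma_{i}|=74$. The projection $W'\to V$ has a
section and is $60$-connected. Fix a simply connected finite complex $W$ with a
$200$-connected map to $W'$. Then \eqref{eqrel} holds in $H^{\ast}W$, and we
identify the (co)homology of $W$ with that of $V$ through degree $59$.

Finally, let $N$ be the mapping cone of the Whitehead product
$[[\iota_{1},\iota_{2}],\iota_{3}]$ on a wedge of three $20$-spheres. By
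\cite{UM}, the Massey product of the three classes of degree $20$ generates
$H^{59}N\cong\Z$, with zero indeterminacy. Choose a map $N\to V$ under which
the $e_{k}$ pull back to these classes. Composing with the section and lifting,
we obtain $i:N\to W$.
\end{mysubsection}

\begin{lemma}\label{ltheta}
There is a class $\Theta\in H_{179}(W;\F_{2})$ which vanishes on
$uH^{\ast}(W;\F_{2})$, takes the value $1$ on
$\gamma_{1}\gamma_{3}e_{2}\Sq^{5}u$, and satisfies
\[
\Theta(\beta_{1}\beta_{3}\,\xi)=\lra{i^{\ast}\xi,[N]}
\qquad\text{for all }\xi\in H^{59}(W;\F_{2}).
\]
\end{lemma}

\begin{proof}
Coefficients are in $\F_{2}$ throughout.

\medskip\noindent
\textbf{Step I.} Let $L$ be the homotopy fiber of
$ue_{2}:D\to K(\Z,26)$, where $D=K(\Z,6)\times K(\Z,20)$. By the Serre spectral
sequence, $H^{25}D\to H^{25}L$ is onto, and the kernel of $H^{31}D\to H^{31}L$
is spanned by
\[
\Sq^{5}(ue_{2})=\Sq^{5}u\cdot e_{2}+\Sq^{3}u\cdot\Sq^{2}e_{2}
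+\Sq^{2}u\cdot\Sq^{3}e_{2}+u\cdot\Sq^{5}e_{2}.
\]
All the factors shown are among the polynomial generators of $H^{\ast}D$. So
$e_{2}\Sq^{5}u$ is not in the span of this element, $uH^{25}D$, and
$H^{31}K(\Z,6)$. Hence there is a class $\lambda\in H_{31}L$ with
$\lambda(e_{2}\Sq^{5}u)=1$ which vanishes on $uH^{25}L$ and on
$H^{31}K(\Z,6)$.

\medskip\noindent
\textbf{Step II.} Let $\alpha_{1},\alpha_{3}$ be the fundamental classes of two
$14$-spheres, represented by maps to $K(\Z,14)$. Define
$j:L\times S^{14}\times S^{14}\to V$ by keeping $u$, $e_{2}$, and $\ell_{0}$,
and setting $e_{i}=\alpha_{i}u$ and $\ell_{i}=\alpha_{i}\ell_{0}$ for $i=1,3$.
Put
\[
\rho:=j_{\ast}(\lambda\times[S^{14}]\times[S^{14}])\in H_{59}V.
\]
The maps $r_{1}j$ and $r_{3}j$ are each independent of one of the spheres,
while $r_{2}j$ factors through $K(\Z,6)\times S^{14}\times S^{14}$. Thus
$(r_{k})_{\ast}\rho=0$ for all $k$.

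Multiply the source of $j$ by two $60$-spheres, with fundamental classes
$\beta_{1},\beta_{3}$, and put $\gamma_{i}=\beta_{i}\alpha_{i}$. Then
$\beta_{i}e_{i}=\gamma_{i}u$, so we obtain a map to $W'$ covering $j$. Let
$\Theta$ be the image of the product of $\lambda$ with the four spheres. By
Step I it has the first two required properties, and
$\Theta(\beta_{1}\beta_{3}\xi)=\rho(\xi)$. Applying Lemma \ref{lhirsch} to $W$,
we see that $\rho\neq0$.

\medskip\noindent
\textbf{Step III.} It remains to show that $\rho$ equals
$\sigma:=i_{\ast}[N]\in H_{59}V$. We have $\sigma\neq0$, since $\sigma$ detects
$\lra{e_{1},e_{2},e_{3}}$. The composite of $N\to V$ with $r_{k}$ is null on
the $k$-th sphere. Collapsing that sphere kills the attaching map of the top
cell, and $\pi_{59}V=0$. So this composite factors up to homotopy through the
wedge of the other two spheres, and $(r_{k})_{\ast}\sigma=0$.

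It therefore suffices to show that the idempotent $\prod_{k}(1-r_{k}^{\ast})$
has rank at most one on $H^{59}V$. It acts on the Serre spectral sequence of
$V\to K(\Z,6)\times K(\Z,20)^{3}$. The $E_{2}$-term is polynomial on Steenrod
operations applied to $u$, the $e_{k}$, and fiber classes
$\ell_{0},\ell_{1},\ell_{3}$ of degrees $25,39,39$. The image of the idempotent
is spanned by the monomials which are killed by all three $r_{k}^{\ast}$. In
total degree $\leq59$ the only such monomials are $\ell_{1}e_{3}$ and
$\ell_{3}e_{1}$. The same summand contains $e_{1}e_{2}e_{3}$, which vanishes in
$H^{60}V$ and so is hit by a differential. Thus at most one dimension survives
in degree $59$.
\end{proof}

\begin{prop}\label{pmassey}
Let $X$ be any space, and let $H^{\ast}X\to H^{\ast}W$ be a ring homomorphism
which is bijective through degree $179$. Use it to identify the two rings in
that range. Then every value $\xi$ of $\lra{e_{1},e_{2},e_{3}}$, computed in
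$X$, is taken by $i^{\ast}$ to an odd multiple of the generator of $H^{59}N$.
\end{prop}

\begin{proof}
Through degree $12$ the ring $H^{\ast}X$ is that of $K(\Z,6)$. So $H^{10}X=0$,
$H^{11}X\cong\Z/6$, and $u^{2}$ is not divisible by $2$. In $H^{\ast}(X;\F_{2})$
we have $\Sq^{2}\Sq^{4}u=\Sq^{6}u=u^{2}\neq0$, so $\Sq^{4}u\neq0$. As
$H^{10}X=0$, the integral Bockstein of $\Sq^{4}u$ is the element of order $2$
in $\Z/6$. Its reduction $\Sq^{5}u$ is therefore non-zero.

It follows that the class $\bar{u}\in H^{11}X$ of Lemma \ref{lhirsch} is not
divisible by $2$. Viewed in $W$, it thus reduces to the only non-zero element
$\Sq^{5}u$ of $H^{11}(W;\F_{2})$. The congruence of Lemma \ref{lhirsch} for $X$
is a statement about the integral cohomology ring, so we may read it in $W$ and
evaluate $\Theta$ on it. By Lemma \ref{ltheta}, $\lra{i^{\ast}\xi,[N]}$ is odd.
\end{proof}

\section{Steenrod's problem}\label{csteen}

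We now enlarge $H^{\ast}W$ by classes of high degree, which encode a tree.

\begin{mysubsection}{Twisted products}\label{stwist}
Let $\Sigma=S^{20}\vee S^{20}$, with cohomology generators $e_{1},e_{2}$, and
let $\omega:S^{39}\to\Sigma$ be the Whitehead product of the two inclusions.
For a connected space $F$ and $a\in\Z$, let $F(a)$ be the homotopy pushout of
\[
F\times S^{39}\longleftarrow S^{39}\xrightarrow{\ a\omega\ }\Sigma .
\]
Write $\var$ for the generator of $H^{39}S^{39}$. By the Mayer-Vietoris
sequence,
\[
H^{\ast}F(a)=H^{\ast}\Sigma\oplus\widetilde{H}^{\ast}F
\oplus\var\widetilde{H}^{\ast}F .
\]
The last two summands multiply as in $F\times S^{39}$, and are annihilated by
$e_{1}$ and $e_{2}$. This ring is natural in $F$ and does not depend on $a$.

If $F$ is a suspension, $F(a)$ is the mapping cone of $a$ times the generalized
Whitehead product of $\operatorname{id}_{F}$ and $\omega$, which is a map
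$S^{38}\wedge F\to F\vee\Sigma$ (cf.\ \cite{Ar}). In particular
$S^{20}(1)\simeq N$. Suppose further that the identity of $S^{38}\wedge F$ has
order dividing $q$, and that $a\equiv a'\bmod q$. Then there is an equivalence
$F(a)\simeq F(a')$ which is the identity on $F\vee\Sigma$ and on the quotient
by it. Finally, $F(0)$ retracts onto $F\vee\Sigma$.
\end{mysubsection}

\begin{mysubsection}{The ring of a tree}
Fix distinct primes $p_{r}$ with $p_{\rt}=2$. Put $q_{\rt}=4$, and
$q_{r}=p_{r}$ otherwise. Let $n_{\ast}=20$, and let the numbers $n_{s},m_{s}$
$(s\in\T)$ be distinct powers of $2$, all greater than $\dim W$.

For a monotone tree $S$ put $S^{+}=S\cup\{\ast\}$. An \emph{edge} is a node $r$
with $r^{-}\in S^{+}$. Its \emph{ends} are the elements of
$\{r^{-},r\}\cap S^{+}$. Let $J_{S}$ be the direct sum of the cyclic groups
generated by the following monomials, where $|x_{s}|=n_{s}$, $|w_{r}|=m_{r}$,
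and $|\var|=39$:
\begin{enumerate}
\item $x_{s}$ and $\var x_{s}$ for $s\in S^{+}$, of infinite order;
\item $w_{r}$ for each edge $r$, and $\var w_{r}$ for $r\in S$, of order
$p_{r}$;
\item $x_{s}w_{r}$ and $\var x_{s}w_{r}$ for each end $s$ of an edge $r$, of
order $p_{r}$.
\end{enumerate}
The product of two monomials is their formal product if that is in the list,
and zero otherwise. Let $H'_{S}=H^{\ast}\Sigma\oplus J_{S}$, with
$e_{1}J_{S}=e_{2}J_{S}=0$. Killing all the monomials except $x_{\ast}=e_{3}$
and $\var x_{\ast}$ defines a surjection $H'_{S}\to H^{\ast}N$, and we set
\[
H_{S}\ :=\ H^{\ast}W\times_{H^{\ast}N}H'_{S}.
\]
This ring is of kind (d) in \S\ref{stowers}, and depends continuously on $S$.
Its projection to $H^{\ast}W$ is bijective through degree $\dim W$. The
elements of higher degree are annihilated by $e_{1}$ and $e_{2}$, and
$e_{1}H_{S}$ is zero above degree $\dim W$.
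\end{mysubsection}

\begin{thm}\label{tring}
If $S$ is ill-founded, $H_{S}$ is the cohomology ring of a simply connected
space of finite type. Otherwise it is not the cohomology ring of any space.
\end{thm}

\begin{proof}
\textbf{Step I.} Let $S$ be ill-founded, and choose $(a_{s})$ as in
\eqref{eqcong}. Let $M_{r}=S^{m_{r}-1}\cup_{p_{r}}e^{m_{r}}$, with cohomology
generator $w_{r}$. The identity of $S^{38}\wedge M_{r}$ has order $q_{r}$. For
$s\in S^{+}$ put
\[
Y_{s}:=\Bigl(S^{n_{s}}\times\bigvee_{r}M_{r}\Bigr)(a_{s}),
\]
where $r$ runs over the edges having $s$ as an end. For an edge $r\notin S$ put
$Y_{r}:=M_{r}\vee\Sigma$.

For each edge $r$, the space $M_{r}(a_{r^{-}})$ is contained in $Y_{r^{-}}$. By
\S\ref{stwist} it is equivalent to $M_{r}(a_{r})$, and the latter maps to
$Y_{r}$, by inclusion if $r\in S$ and by the retraction otherwise. Let $Y$ be
the homotopy colimit of the resulting tree of spaces.

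In the Mayer-Vietoris sequence for $Y$, the difference map
\[
\prod_{s}H^{\ast}Y_{s}\longrightarrow\prod_{r}H^{\ast}M_{r}(a_{r^{-}})
\]
is onto. For the summands $H^{\ast}\Sigma$ this holds because the indexing
graph is a tree. The classes $w_{r}$ and $\var w_{r}$ are hit from
$Y_{r^{-}}$. So $H^{\ast}Y$ is the kernel of this map, which is exactly the
ring $H'_{S}$. (For $r\notin S$, the space $Y_{r}$ removes $\var w_{r}$, but
not $\var x_{r^{-}}w_{r}$.)

Since $a_{\ast}=1$, the space $Y_{\ast}$ contains $S^{20}(1)\simeq N$, and
$H^{\ast}Y\to H^{\ast}N$ is onto. Hence the homotopy pushout of
$Y\leftarrow N\to W$ has cohomology ring $H_{S}$. It is simply connected and of
finite type.

\medskip\noindent
\textbf{Step II.} Suppose that $H^{\ast}X\cong H_{S}$. Let $\partial$ be the
operation of \S\ref{smassey} in $X$, with $a=e_{1}$ and $b=e_{2}$. It has
degree $39$, and no indeterminacy above degree $\dim W$. The degrees of the
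monomials were chosen so that
\[
\partial(x_{s})=c_{s}\,\var x_{s},\qquad
\partial(w_{s})=b_{s}\,\var w_{s}\qquad(s\in S)
\]
for some integers $c_{s}$ and $b_{s}$. For an edge $r\notin S$ we have
$\partial(w_{r})=0$, and we put $b_{r}=0$. By Proposition \ref{pmassey},
$\partial(e_{3})\,w_{\rt}=c_{\ast}\,\var x_{\ast}w_{\rt}$ with $c_{\ast}$ odd.

For each end $s$ of an edge $r$, equation \eqref{eqjuggle} now gives
\[
c_{s}\,\var x_{s}w_{r}=\partial(x_{s})\,w_{r}=\partial(w_{r})\,x_{s}
=b_{r}\,\var x_{s}w_{r},
\]
so that $c_{s}\equiv b_{r}\bmod p_{r}$. Taking $r=\rt$ shows that $c_{\rt}$ is
odd. If $r$ is a child of $s\in S$ and $p_{r}\nmid c_{s}$, then
$p_{r}\nmid b_{r}$, so $r\in S$ and $c_{r}\equiv b_{r}\not\equiv0$. Thus $S$ is
ill-founded, by Lemma \ref{lcong}(b).
\end{proof}

Theorem C follows from this and Proposition \ref{preduce}.

\section{Rational homotopy types}\label{crat}

Over $\Q$ both realization problems are trivial: every simply connected graded
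Lie algebra, or graded-commutative algebra, of finite type is realized by a
coformal or formal space. The classification problem is not. By \cite{Su}, it
is the isomorphism problem for minimal Sullivan algebras, and we can transfer
the congruences \eqref{eqcong} to the multiplicative group $\Q^{\times}$.

\begin{mysubsection}{A system of equations}
Fix distinct odd primes $p_{r}$. Take an unknown $\lambda_{j}\in\Q^{\times}$
for each $j\in\T\cup\{\ast\}$, and for each triple $j=(r,i,\pm)$ with $r\in\T$
and $1\leq i\leq p_{r}$. For each node $r$ consider the equations:
\begin{enumerate}
\item $\lambda_{(r,i,\pm)}=\lambda_{(r,1,\pm)}$ for $2\leq i\leq p_{r}$;
\item $\lambda_{r}\prod_{i}\lambda_{(r,i,+)}
=k_{r}\,\lambda_{r^{-}}\prod_{i}\lambda_{(r,i,-)}$, where $k_{\rt}=2$, and
$k_{r}=1$ otherwise;
\item $\lambda_{r}=\lambda_{\ast}$.
\end{enumerate}
Given a monotone tree $S$, we \emph{impose} all of (a) and (b), and impose (c)
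for $r\notin S$. Together, (a) and (b) say that
$\lambda_{r}/(k_{r}\lambda_{r^{-}})$ is a $p_{r}$-th power. For any solution,
the $2$-adic valuations $a_{s}$ of $\lambda_{s}/\lambda_{\ast}$ $(s\in\T)$
therefore satisfy \eqref{eqcong}, if we set $a_{\ast}=1$. Conversely,
\eqref{eqcong} gives a solution with $\lambda_{\ast}=1$ and
$\lambda_{s}=2^{a_{s}}$. By Lemma \ref{lcong}, the imposed equations are
solvable if and only if $S$ is ill-founded.
\end{mysubsection}

\begin{mysubsection}{Two minimal algebras}
Each equation $e$ has the form
$\prod_{j\in A}\lambda_{j}=k_{e}\prod_{j\in A'}\lambda_{j}$, for disjoint sets
$A,A'$ of equal size. Arrange the unknowns and all the equations in one
sequence, with each equation coming after its unknowns. In this order,
introduce generators $x_{j},y_{j}$ for each unknown, and $w_{e},w'_{e},z_{e}$
for each equation, all of odd degree $\geq3$. We require that
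$|y_{j}|=|x_{j}|+2$, and that each of $|x_{j}|$, $|w_{e}|$, $|w'_{e}|$ exceed
the sum of all earlier degrees. The monomials
\[
m_{e}=\prod_{j\in A}y_{j}\prod_{j\in A'}x_{j},\qquad
m'_{e}=\prod_{j\in A}x_{j}\prod_{j\in A'}y_{j}
\]
have the same even degree, and we set $|z_{e}|=|w_{e}w'_{e}m_{e}|-1$.

For $\var\in\{0,1\}$, let $\mathcal M^{\var}_{S}$ be the exterior algebra over
$\Q$ on these generators, with
\[
dz_{e}=w_{e}w'_{e}\,(m_{e}-k_{e}^{\var}\,m'_{e})
\]
when $e$ is imposed. All other generators are closed. This is a simply
connected minimal Sullivan algebra of finite type, depending continuously on
$S$. Its homotopy Lie algebra is abelian, and independent of $S$ and $\var$.
\end{mysubsection}

\begin{thm}\label{trat}
The algebras $\mathcal M^{0}_{S}$ and $\mathcal M^{1}_{S}$ are isomorphic if
and only if $S$ is ill-founded. Hence homotopy equivalence of simply connected
rational spaces of finite type is complete analytic.
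\end{thm}

\begin{proof}
Let $E$ be the subalgebra generated by the $x_{j},y_{j},w_{e},w'_{e}$. Each of
these generators spans the whole algebra in its degree. So an isomorphism
$\phi:\mathcal M^{1}_{S}\to\mathcal M^{0}_{S}$ multiplies each of them by a
non-zero scalar. Let $\lambda_{j}$ be the ratio of the scalars for $y_{j}$ and
$x_{j}$.

The differential lowers word length in the $z_{e}$ by one. Hence the exact
elements of $E$ form the ideal generated by the $dz_{e}$. For an imposed
equation $e$, the element $\phi(dz_{e})$ lies in this ideal of
$\mathcal M^{0}_{S}$. Setting $w_{e'}=0$ for all $e'\neq e$ and comparing
degrees, we find that it is a scalar multiple of $w_{e}w'_{e}(m_{e}-m'_{e})$.
This says precisely that the $\lambda_{j}$ satisfy $e$.

Conversely, a solution defines an automorphism of $E$ by
$y_{j}\mapsto\lambda_{j}y_{j}$, fixing the other generators. It takes each
$dz_{e}$ of $\mathcal M^{1}_{S}$ to a non-zero multiple of the corresponding
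element of $\mathcal M^{0}_{S}$. So it extends to an isomorphism by rescaling
the $z_{e}$. The last assertion follows from Proposition \ref{preduce}.
\end{proof}

\begin{remark}
When $S$ has no infinite branch, we obtain inequivalent rational spaces of
finite type which have the same $n$-type for all $n$. They also have the same
real homotopy type, since the equations are always solvable over $\mathbb R$.
One might expect such examples to be excluded by the descending chain
condition, because the automorphism groups of the Postnikov sections are
algebraic (compare \cite{Wi}). That condition controls the images of the groups
of complex points, however, and not those of the groups of rational points: the
images of the iterated $p$-th power maps on $\Q^{\times}$ do not stabilize.
This is the phenomenon which the construction exploits.
\end{remark}

\end{document}
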